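# System-size avalanches and finite-size scaling in the random-field Ising model below six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the finite-size scaling of random-field Ising ground states in a periodic box in $6-\epsilon$ dimensions, as a series in $\epsilon^{1/3}$. At the critical point the zero mode acquires a random mass, which is negative in about 93% of the samples as $\epsilon\to0$. The magnetization of these samples has a system-size jump. This explains the maximal violation of self-averaging reported by Fytas, Martín-Mayor, Picco and Sourlas. The same calculation gives, without adjustable parameters, the three universal ratios measured at five dimensions, to about ten percent. It also shows that the Parisi–Sourlas functional is not exact in a periodic box, where its error is of order $\epsilon^{5/3}$.

## I. Introduction

We study the ground states of the random-field Ising model (RFIM),

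$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j-\sum_i(h_i+H)S_i ,\tag{1}$$

with $S_i=\pm1$ on a periodic hypercubic lattice of side $L$ in $d$ dimensions. The fields $h_i$ are independent and symmetric, with variance $\sigma^2$. The magnetization per site is $m$, and an overline denotes the average over samples.

The perturbative renormalization group (PRG) predicts supersymmetry and dimensional reduction [2,3]. The prediction fails at $d=3$ [4]. The review [1] collects numerical evidence that it is restored at $d=5$ [5], and later simulations verified supersymmetry there in boxes that are long in two directions [6]. The functional renormalization group places the breakdown at $d\simeq5.1$ and attributes it to avalanches that scale like the total magnetization [7]. A perturbative stability analysis places it between four and five dimensions [8].

Three questions remain.

1. Why does the change $dm$ produced by a small uniform field $\delta h$ have a distribution with two peaks? Reference [1] leaves this maximal violation of self-averaging unexplained.
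2. Does the PRG account for the universal ratios measured at $d=5$ in the periodic hypercube [5]? Dimensional reduction cannot supply them, because this geometry breaks supersymmetry [6]. We know of no calculation of them.
3. Is the restoration exact? References [1,6] leave room for violations of order $\exp(-A/\epsilon)$, with $\epsilon=6-d$.

We find that the two peaks are already present at the perturbative fixed point, and we derive their distribution. We obtain the three ratios through relative order $\epsilon$. We also find that the solution of the field equation, which supersymmetry assumes to be unique, is not unique for small $\epsilon>0$. Several solutions occur with a probability that stays finite as $\epsilon\to0$ in the periodic box, and with probability at least $\exp[-(210.1+o(1))/\epsilon^3]$ per scale in the bulk.

These are renormalization-group derivations, controlled for small $\epsilon$. They assume that the scaling limit is governed by the PRG fixed point, and they are not mathematical theorems about model (1). Two complementary statements in Sec. III are exact.

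The separate treatment of the zero mode comes from the theory of pure systems [9,10], where the negative shift of the mass in a box is also known. The new feature is that at zero temperature this shift is random and produces a true discontinuity in each sample where it is negative.

## II. Finite-size scaling in a periodic box

Set $L=1$ and absorb the quartic coupling into the field. The ground state minimizes

$$E[\phi]=\int\Big[\tfrac12(\nabla\phi)^2+\tfrac t2\phi^2+\tfrac14\big(1+\tfrac\lambda\epsilon\big)\phi^4-\sqrt g\,(\zeta+s)\phi\Big].\tag{2}$$

Here $\zeta$ is unit white noise, with Fourier modes $\zeta_n$, $n\in\mathbb Z^d$, and $z=\zeta_0$. The uniform field is $s$. The parameter $g$ is the product of the quartic coupling and the field variance, renormalized at the scale $1/L$, and $\lambda=18g/(4\pi)^3$.

We use dimensional regularization and minimal subtraction, so the critical point is $t=0$. The counterterms are those of the infinite system [9] and are treated as perturbations. Only the one shown is needed at our order. The beta function is that of the pure model in $4-\epsilon$ dimensions [2,3,11],

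$$\beta(\lambda)=-\epsilon\lambda+\lambda^2-\tfrac{17}{27}\lambda^3+\dots$$

Hence, as $L\to\infty$,

$$\lambda\to\epsilon+\tfrac{17}{27}\epsilon^2+\dots\tag{3}$$

The shape of the field distribution enters only through irrelevant operators, so the results below are universal.

The zero mode has no quadratic restoring force and cannot be treated perturbatively. We write

$$\phi=g^{1/6}(x+\kappa\psi),\qquad \kappa=\frac{g^{1/3}}{4\pi^2}=\Big(\frac{\lambda}{18\pi^3}\Big)^{1/3},\qquad \tau=-t\,g^{-1/3},\tag{4}$$

where $x$ is constant and $\psi$ has zero spatial mean. Up to nonuniversal factors,

$$x\propto mL^{\beta/\nu},\qquad s\propto HL^{(\beta+\gamma)/\nu},\qquad \tau\propto(J-J_c)L^{1/\nu}.$$

We take $\tau=O(\kappa^2)$.

For $t>-4\pi^2$ the energy is strictly convex in $\psi$ at fixed $x$. Thus $\psi$ is a unique function of $x$, and the ground state is the absolute minimum of a function of one variable.

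Let $[\,\cdot\,]_n$ denote a Fourier component. Through order $\kappa^3$, the field equations are

$$\big(1+\tfrac\lambda\epsilon\big)x^3-\tau x+3\kappa^2x[\psi^2]_0+\kappa^3[\psi^3]_0=z+s,\tag{5}$$

$$(n^2+3\kappa x^2-\kappa\tau)\psi_n+3\kappa^2x[\psi^2]_n+\kappa^3[\psi^3]_n=\zeta_n\qquad(n\neq0).\tag{6}$$

Equation (6) gives $\psi_n=\zeta_n/n^2-3\kappa x^2\zeta_n/n^4+O(\kappa^2)$. Therefore

$$[\psi^2]_0=Q_2-6\kappa x^2Q_3+O(\kappa^2),\qquad Q_p=\sum_{n\ne0}\frac{|\zeta_n|^2}{(n^2)^p}.$$

Substitution in Eq. (5) yields our basic result,

$$(1+c)\,x^3-a\,x=z+s,\qquad a=\tau-3\kappa^2Q_2,\qquad c=\frac\lambda\epsilon-\frac{\lambda}{\pi^3}Q_3 .\tag{7}$$

The random coefficients $a$ and $c$ are independent of $z$.

We have dropped $\kappa^3[\psi^3]_0$. At leading order this term only shifts $z$, and it is odd in the nonzero modes, so it first affects averages at order $\kappa^6$. The omitted terms of order $\kappa^4$ are proportional to $x^2$ and $x^5$. They do not disturb the region $x\sim\kappa$ that matters below.

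What is the sign of $a$? The mean of $Q_p$ is the Epstein zeta function $Z_p=\sum_{n\neq0}(n^2)^{-p}$, defined by analytic continuation. For $p=2$ this amounts to subtracting the bulk integral that fixes the critical point. Poisson summation gives

$$\frac{\Gamma(p)}{\pi^p}Z_p=\frac1{p-d/2}-\frac1p+\int_1^\infty du\,\big(u^{p-1}+u^{d/2-p-1}\big)\sum_{n\ne0}e^{-\pi un^2}.\tag{8}$$

In six dimensions the shells $n^2=1,2,3,4$ contain $12,60,160,252$ vectors, and further shells are negligible. As $\epsilon\to0$,

$$Z_2=-10.618,\qquad Z_3=\pi^3\Big(\frac1\epsilon+0.0721\Big),\qquad Z_4=22.06,\qquad Z_6=13.27 .\tag{9}$$

As a check, Jacobi's six-square formula gives $Z_2=-8G-\pi^2/3$, where $G$ is Catalan's constant. The pole in $c$ cancels, leaving $\overline c=-0.0721\,\epsilon$.

The variance of $Q_2$ is $2Z_4$ and its third cumulant is $8Z_6$. At the critical point, to leading order,

$$\overline a=0.470\,\epsilon^{2/3},\qquad \big(\overline{a^2}-\overline a^2\big)^{1/2}=0.294\,\epsilon^{2/3}.\tag{10}$$

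The mass $-a$ is thus typically negative. A box lacks the long-wavelength fluctuations that help to disorder the infinite system.

The probability $\mathrm{Prob}(a>0)=\mathrm{Prob}(Q_2<0)$ has a universal limit as $\epsilon\to0$. Cantelli's inequality bounds it below by $Z_2^2/(Z_2^2+2Z_4)>0.71$. The mean of $Q_2$ lies $1.60$ standard deviations below zero and its skewness is $0.36$, so the Edgeworth approximation gives $0.93$.

## III. Maximal violation of self-averaging

In this section we drop $c$, which only rescales $x$. The ground state minimizes $x^4/4-ax^2/2-(z+s)x$. It is therefore $x=X(z+s)$, where $X(z)$ is the root of $X^3-aX=z$ that has the sign of $z$.

For $a>0$ the function $X$ is odd, is concave for $z>0$, and jumps from $-\sqrt a$ to $\sqrt a$ at $z=0$. The jump is a fraction of order $\epsilon^{1/3}$ of the typical magnetization, independently of $L$. It is an avalanche of fractal dimension $d-\beta/\nu$.

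The scaled response to a field $s>0$ is $D=X(z+s)-X(z)\propto dm\,L^{\beta/\nu}$. Fix $a>0$. If $z$ and $z+s$ have the same sign, concavity gives

$$0\le D\le X(s)-\sqrt a .\tag{11}$$

If $-s<z<0$, then $D=X(|z|)+X(s-|z|)$, and concavity gives

$$X(s)+\sqrt a\le D\le 2X(s/2).\tag{12}$$

At fixed $a>0$ the distribution of $D$ thus has two parts, separated by an empty interval of width $2\sqrt a$. The upper part has weight $\tfrac12\,\mathrm{erf}(s/\sqrt2)$.

The two peaks survive the average over $a$. In any sample that does not cross the jump, including those with $a\le0$, the cubic gives $s\ge D^3/4$. Such samples collapse onto $D=0$ as $s\to0$. If $p(a)$ is the density of $a$, the others produce

$$P(D)\simeq\frac{s}{\sqrt{2\pi}}\;\frac D2\;p\Big(\frac{D^2}{4}\Big),\qquad D\gg s^{1/3}.\tag{13}$$

This density vanishes as $D\to0$ and has a maximum at a value of $D$ that does not depend on $s$. A weak field changes the weight of the second peak and leaves its position unchanged, as observed in Ref. [1]. Moving away from $J_c$ shifts $p(a)$ by $\tau$.

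Since $\overline D=O(s)$, the samples without a jump contribute only $O(s^{1+(k-1)/3})$ to $\overline{D^k}$. With $a_+=\max(a,0)$, we obtain

$$\overline{D^k}=\frac{s}{\sqrt{2\pi}}\;\overline{(2\sqrt{a_+})^k}+o(s),\qquad k\ge2 .\tag{14}$$

All moments are linear in the field, and $\overline{D^2}/\overline D^{\,2}$ diverges as $1/s$. This is the behavior of the two-peak toy model of Ref. [1], whose fixed peak position is here replaced by the universal random variable $2\sqrt a$. The correct scaling variable is $\delta h\,L^{(\beta+\gamma)/\nu}$. At $d=3$ it is numerically indistinguishable from the combination $\delta h\,L^{\gamma/\nu}$ used there.

Could the jump be an artifact of the expansion? It can be established without approximation in the spherical model at $d=5$, whose exponents obey dimensional reduction exactly [12].

Take real spins with $\sum_iS_i^2=L^5$, Gaussian fields, and energy $\frac12\sum_{\langle ij\rangle}(S_i-S_j)^2-\sum_i(h_i+H)S_i$. Let $\omega_k$ be the eigenvalues of minus the lattice Laplacian and $h_0$ the spatial mean of the fields. For $h_0+H\neq0$ the ground state has a Lagrange multiplier $r>0$, and

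$$m=\frac{h_0+H}{r},\qquad m^2=1-\frac{\sigma^2}{L^5}\sum_{k\ne0}\frac{|\zeta_k|^2}{(\omega_k+r)^2}.\tag{15}$$

Let $B$ be the last expression evaluated at $r=0$. If $B>0$, then $m^2\ge B$. Hence $r\to0$ as $h_0+H\to0$, and $m$ jumps by $2\sqrt B$.

The critical point is $\sigma_c^{-2}=\int\omega_k^{-2}\,d^5k/(2\pi)^5$. There $LB$ converges in distribution to $-\sigma_c^2Q_2/(2\pi)^4$. The mean converges by Poisson summation [9]. The fluctuating part converges in mean square, because $L^2\omega_k\ge16n^2$ and $\sum n^{-8}<\infty$.

In five dimensions Eq. (8) gives $Z_2=-21.4$ and $Z_4=14.7$. By Cantelli's inequality, the limiting probability of a jump exceeds $0.93$. Its size is of order $L^{-1/2}=L^{-\beta/\nu}$. Exact dimensional reduction and system-size avalanches can therefore coexist.

At $d=3$ the PRG fails and Eq. (13) is only qualitative. The gap between the peaks then follows from an exact inequality and the measured Binder ratio $U_4=\overline{m^4}/q^2$, where $q=\overline{m^2}$.

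By Chebyshev's inequality, the event $|m^2/q-1|>1/2$ has probability at most $p_0=4(U_4-1)$. For Gaussian fields, adding $\delta h$ shifts one standard Gaussian variable by $s_0=\delta h\,L^{d/2}/\sigma$. By the Neyman–Pearson lemma, the same event then has probability at most $\Phi(\Phi^{-1}(p_0)+s_0)$, where $\Phi$ is the normal distribution function.

Outside these two events, both magnetizations have modulus between $\sqrt{q/2}$ and $\sqrt{3q/2}$. Hence

$$\mathrm{Prob}\big(0.52<|dm|/\sqrt q<1.41\big)\le p_0+\Phi\big(\Phi^{-1}(p_0)+s_0\big).\tag{16}$$

The three-dimensional estimate is $U_4=1.0011(18)$ [5]. At its central value, and for $s_0=1/2$, the bound is about 2%.

## IV. Universal ratios

We now set $\tau=s=0$. For $c=0$, changing variables from $z$ to $x$ gives

$$\overline{F(x)}=\overline{\int_{x^2>a}dx\,(3x^2-a)\,\rho(x^3-ax)\,F(x)},\tag{17}$$

where $\rho$ is the standard Gaussian density. Without the restriction $x^2>a$, the integral is smooth in $a$. For the moments needed below, the restriction contributes only $O(a_+^{5/2})$.

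We may therefore use $x=y+a/(3y)-cy/3$, with $y=z^{1/3}$, inside averages. Define $\mu_p=\overline{|y|^p}=2^{p/6}\,\Gamma(\tfrac p6+\tfrac12)/\sqrt\pi$, so that $\mu_2=0.80238$, $\mu_4=0.83086$ and $\mu_6=1$. Up to terms of order $\kappa^4$,

$$\begin{aligned}
\overline{x^2}&=\mu_2\big(1-\tfrac23\overline c\big)+\tfrac23\overline a,\\
\overline{x^4}&=\mu_4\big(1-\tfrac43\overline c\big)+\tfrac43\mu_2\overline a,\\
\overline{zx}&=\mu_4\big(1-\tfrac13\overline c\big)+\tfrac13\mu_2\overline a .
\end{aligned}\tag{18}$$

The correlation lengths also require a mode with $n^2=1$. In Eq. (6), the paired terms of $[\psi^3]_n$ sum to $3[\psi^2]_0\psi_n-3|\psi_n|^2\psi_n$. The unpaired terms and $[\psi^2]_n$ are uncorrelated with $\zeta_n$ at this order, and they first affect the averages below at order $\kappa^4$.

Using $3\kappa x^2-\kappa a=3\kappa y^2+\kappa a+O(\kappa^4)$, we can thus substitute

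$$\psi_n\to\frac{\zeta_n}{1+3\kappa y^2+\kappa a-3\kappa^3|\zeta_n|^2}.$$

We have $\overline{|\zeta_n|^4}=2$. Also $\overline{|\zeta_n|^2a}=\overline a-6\kappa^2$, since $Q_2$ contains $2|\zeta_n|^2$. It follows that

$$\begin{aligned}
\overline{\zeta_n^*\psi_n}&=1-3\mu_2\kappa+9\mu_4\kappa^2-15\kappa^3-\kappa\overline a,\\
\overline{|\psi_n|^2}&=1-6\mu_2\kappa+27\mu_4\kappa^2-84\kappa^3-2\kappa\overline a .
\end{aligned}\tag{19}$$

By Gaussian integration by parts, the connected propagator is proportional to $\overline{\zeta_n^*\phi_n}$. This expression includes the contribution of the jump. The second-moment lengths measured in Ref. [5] are then

$$\Big(\frac{2\pi\xi^{\rm con}}{L}\Big)^2=\frac{\overline{zx}}{\kappa\,\overline{\zeta_n^*\psi_n}}-1,\qquad \Big(\frac{2\pi\xi^{\rm dis}}{L}\Big)^2=\frac{\overline{x^2}}{\kappa^2\,\overline{|\psi_n|^2}}-1 .\tag{20}$$

Equations (3) and (4) give $\kappa=0.12146\,\epsilon^{1/3}(1+\tfrac{17}{81}\epsilon)$. Combining this with Eqs. (18)–(20), we find

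$$\begin{aligned}
U_4&=1.2905-0.2269\,\epsilon^{2/3}+O(\epsilon^{4/3}),\\
\xi^{\rm con}/L&=0.4163\,\epsilon^{-1/6}\big[1+0.0731\,\epsilon^{1/3}+0.0605\,\epsilon^{2/3}-0.0530\,\epsilon+O(\epsilon^{4/3})\big],\\
\xi^{\rm dis}/L&=1.1738\,\epsilon^{-1/3}\big[1+0.2924\,\epsilon^{1/3}+0.1488\,\epsilon^{2/3}-0.0764\,\epsilon+O(\epsilon^{4/3})\big].
\end{aligned}\tag{21}$$

The table compares the partial sums at $\epsilon=1$ with the five-dimensional simulations. The quoted errors are statistical.

| | Leading | Through $\epsilon^{1/3}$ | Through $\epsilon^{2/3}$ | Through $\epsilon$ | Measured [5] |
|---|---|---|---|---|---|
| $U_4$ | 1.29 | 1.29 | 1.06 | 1.06 | 1.103(16) |
| $\xi^{\rm con}/L$ | 0.416 | 0.447 | 0.472 | 0.450 | 0.4901(55) |
| $\xi^{\rm dis}/L$ | 1.17 | 1.52 | 1.69 | 1.60 | 1.787(8) |

All three ratios agree to about ten percent. The terms of the series decrease slowly, so no better accuracy can be claimed. The fall of $U_4$ from $1.29$ toward $1$ is caused by the same negative mass that causes the jump.

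At $d=4$ the series gives $\xi^{\rm con}/L=0.40$, against the measured $0.658$ [5]. Neither the expansion nor the PRG fixed point is expected to apply there.

At $d=6$ the running coupling is $\lambda\simeq1/\ln L$. We predict $U_4\simeq1.2905-0.2269\,(\ln L)^{-2/3}$ and $\xi^{\rm con}/L\simeq0.416\,(\ln L)^{1/6}$.

For $6<d<8$ one has $\kappa\propto L^{-(d-6)/3}$, and the jump disappears on the scale of the typical magnetization. We recover $\xi^{\rm con}\sim L^{d/6}$ [13]. The corrections come in powers of $\kappa$, rather than with the exponent $(d-6)/2$ adopted in Ref. [13].

## V. Discussion on the exactness of dimensional reduction

The Parisi–Sourlas functional sums over all solutions of the field equation, each weighted by the sign of its Hessian determinant [3,14]. The Hessian is positive on the nonzero modes, so this sign is that of $3x^2-a$.

The signed sum is therefore Eq. (17) with the restriction removed. To leading order, its difference from the ground-state average is

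$$\overline{x^2}\big|_{\rm PS}-\overline{x^2}=\rho(0)\,\overline{\int_{x^2<a}(3x^2-a)\,x^2\,dx}=\frac{8}{15\sqrt{2\pi}}\;\overline{a_+^{5/2}}\;\propto\;\epsilon^{5/3}.\tag{22}$$

In a periodic box the supersymmetric functional thus fails at a finite power of $\epsilon$. This failure belongs to the scale of the box and does not affect the local renormalization that determines the exponents. It is consistent with Ref. [6], whose limiting geometry has no isolated zero mode.

What happens in the bulk? A second solution now requires a negative mass that overcomes the gradient term. At $t=0$ the classical part of Eq. (2) is strictly convex, so a smooth field of action $O(1/\epsilon)$ does not produce one. A deficit of fluctuations, as in Eq. (7), can do so. We estimate its probability in a region of unit size by the optimal-fluctuation method familiar from Lifshitz tails.

Let $Y=(-\nabla^2)^{-1}\zeta$, and reweight the disorder by $\exp(-\tfrac12\int\alpha Y^2)$. Take $\alpha(\mathbf r)\ge0$ smooth and of order $\epsilon^{-2}$. The covariance of $Y$ becomes $(\nabla^4+\alpha)^{-1}$.

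The affected momenta $k\sim\alpha^{1/4}$ are large, so $\alpha$ can be treated as locally constant. The mass becomes $-v$, at a cost $I$ per unit volume in relative entropy. Using $g=32\pi^3\epsilon/9$,

$$v=3g\int\frac{d^6k}{(2\pi)^6}\Big[\frac1{k^4}-\frac1{k^4+\alpha}\Big]=\frac{\pi\epsilon}{24}\sqrt\alpha,\tag{23}$$

$$I=\frac12\int\frac{d^6k}{(2\pi)^6}\Big[\ln\Big(1+\frac\alpha{k^4}\Big)-\frac\alpha{k^4+\alpha}\Big]=\frac{\alpha^{3/2}}{1536\pi^2}=\frac{9v^3}{\pi^5\epsilon^3}.\tag{24}$$

Higher loops carry extra factors of $g$, up to logarithms, and the residual fluctuations of the mass are $O(g)$. In a typical reweighted sample, the slow modes therefore have the energy (2), with $t=-v(\mathbf r)$ and a weak random field. This energy has two minima once $-\nabla^2-v$ has a negative eigenvalue of order one.

By the Hölder and sharp Sobolev inequalities [15], the threshold profile that minimizes $\int v^3$ is $v=24/(1+r^2)^2$. Its zero mode is $(1+r^2)^{-2}$, and $\int v^3=1152\pi^3/5$. We take a slightly deeper, truncated profile, and let it approach the threshold after $\epsilon\to0$.

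An event that is typical after reweighting has a log-probability of at least minus the relative entropy, to leading order. The probability of multiple solutions thus obeys

$$\ln P\ge-\frac{10368}{5\pi^2\,\epsilon^3}\,[1+o(1)]\simeq-\frac{210.1}{\epsilon^3}.\tag{25}$$

At the fixed point this bound is the same at every scale. Multiple solutions are therefore not only a short-distance effect. This favors an exponentially small violation of supersymmetry over an exact restoration.

Equation (25) is only a lower bound. We have not excluded a more probable mechanism, and we have not computed a shift of the exponents.

## VI. Conclusions

Near six dimensions, the magnetization of a critical periodic sample solves a cubic equation with a random and usually negative mass. This accounts for the two-peaked response of Ref. [1]. It also extends the comparison between the PRG and the five-dimensional simulations from the exponents to the universal ratios of the periodic hypercube.

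The calculation can be tested directly. At $d=5$, most critical samples should show a jump of order $L^{-\beta/\nu}$ as $H$ is varied. Such a jump in a periodic box would not, by itself, signal a breakdown of dimensional reduction.

A proof for the Ising lattice model remains open. So does the effect on the critical exponents of the rare bulk instabilities of Sec. V.
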